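\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\newcommand{\I}{\mathscr{I}}
\newcommand{\Ia}{\mathscr{I}_{\alpha}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\begin{document}
\title{Cyclic Information Projections under Inconsistent Constraints: Limit Cycles Need Not Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When their constraints are inconsistent, iterative proportional fitting and the tomographic algorithms MART and OSEM are observed to settle into a limit cycle. This is a theorem for two marginals, and the general case has been an open problem since the 1990s. It is settled here in the negative. Proportional fitting of the three two-way marginals of a three-way table, started from the uniform table, can imitate any continuous self-map of a cube. It fails to have a limit cycle on an open set of data, and it can have a continuum of accumulation points, even for strictly positive marginals that agree on their overlaps. The question is also answered for projections based on relative $\alpha$-entropy: two linear families always yield a limit cycle if and only if $\alpha=2$. The small periodic examples use the orthogonality of linear families with exponential and power-law families.
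\end{abstract}

\section{Introduction}
This paper is about the long-run behavior of repeated information projections. Let $\LL_1,\dots,\LL_m$ be linear families of probability measures on a finite alphabet $\X$, and put $\LL_{n+m}=\LL_n$. A standard way to look for a common member is to project on the families in turn:
\[
 P_n=\arg\min_{P\in\LL_n}\I(P\|P_{n-1}),\qquad n\ge1,
\]
where $\I$ is relative entropy and $P_0$ has full support. Csisz\'ar \cite[Th.~3.2]{Csi} proved that $(P_n)$ converges if the families intersect. If they do not, it cannot converge. What one then sees in computations is a \emph{limit cycle}: each of the $m$ subsequences $(P_{km+i})_k$ converges. The problem is whether this always happens.

We shall show that it does not, and that with three marginal constraints the sequence can imitate an arbitrary continuous dynamical system. We also give small periodic examples, which use the orthogonality between a linear family and its associated exponential or power-law family. Ashok Kumar and Sundaresan \cite{KS2} use it to find, for a given power-law family and a given point, the linear family on which a reverse projection becomes a forward projection. In these examples, we likewise treat the linear families as the unknowns. We first decide how the sequence should move along power-law or exponential families, and then choose linear families that make each move a projection.

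Section \ref{sec:mot} describes the origins of the problem and what was known. Section \ref{sec:set} has the definitions and a summary of the results. Section \ref{sec:orth} gives small examples with exactly periodic orbits. Section \ref{sec:univ} proves the main theorem, and Section \ref{sec:cons} draws its consequences. Section \ref{sec:epi} lists some remaining questions.

\section{Motivations}
\label{sec:mot}
\subsection{Fitting of marginals}
Suppose that $\LL_n$ prescribes the probability $b(S)$ of each block $S$ of a partition of $\X$. The projection is then
\begin{equation}
\label{eq:ipf}
 P_n(x)=P_{n-1}(x)\,\frac{b(S)}{P_{n-1}(S)},\qquad x\in S.
\end{equation}
This is the iterative proportional fitting procedure (IPFP) of Deming and Stephan \cite{DS}. Usually $\X$ is a product set and the constraints are marginals. Marginals obtained from different sources need not belong to any joint distribution, even if they agree on their overlaps \cite{Vor}. Vomlel \cite{Vom} studied IPFP in this situation and reported that it tends to cycles.

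\subsection{Tomography}
Let $A$ be a matrix with entries in $[0,1]$, and let $y$ be a vector of positive measurements. Two standard methods seek a nonnegative image $p$ with $Ap=y$. The multiplicative algebraic reconstruction technique (MART) \cite{GBH} runs cyclically through the rows $i$. The ordered subsets EM algorithm (OSEM) \cite{HL} runs cyclically through sets $B$ of rows. Their respective updates are
\begin{equation}
\label{eq:tomo}
 p_j\leftarrow p_j\Big(\frac{y_i}{(Ap)_i}\Big)^{A_{ij}},\qquad
 p_j\leftarrow \frac{p_j}{\sum_{i\in B}A_{ij}}\sum_{i\in B}A_{ij}\frac{y_i}{(Ap)_i}.
\end{equation}
Noise usually makes the system inconsistent. Byrne \cite{By1} notes that such methods are then always observed to produce limit cycles, and builds a reconstruction method on these cycles. In \cite{By2} he records the existence of the limit cycle for MART as an open question.

\subsection{Earlier work}
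For Euclidean projections, limit cycles exist both for hyperplanes (Tanabe \cite{Tan}) and for compact convex sets (Gubin, Polyak, and Raik \cite{GPR}). For IPFP with \emph{two} marginals, their existence was proved by Gietl and Reffel \cite{GR}, using the alternating minimization theorem of Csisz\'ar and Tusn\'ady \cite{CT}. See also Aas \cite{Aas} and Baradat and Ventre \cite{BV}. Baillon, Combettes, and Cominetti \cite{BCC} showed that cycles of three or more Euclidean projections have no variational characterization, which suggests that this method will not extend. To our knowledge, there was neither a proof nor a counterexample for three or more marginals, for MART, or for OSEM.

Two results on other subjects are close in spirit to Section \ref{sec:univ}. De Loera and Onn \cite{DO} showed that every rational polytope can be represented as a set of three-way tables with given two-way marginals. Disser and Skutella \cite{DiS} showed that computations can be embedded in a run of the simplex method. We use neither construction.

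\section{The Setting and Contributions}
\label{sec:set}
All alphabets are finite. We write $\langle P,g\rangle=\sum_xP(x)g(x)$.

\begin{definition}[Relative $\alpha$-entropy \cite{KS1,KS2}]
For $\alpha>0$, $\alpha\ne1$,
\[
 \Ia(P,Q):=\frac{\alpha}{1-\alpha}\log\langle P,Q^{\alpha-1}\rangle-\frac1{1-\alpha}\log\sum_xP(x)^\alpha+\log\sum_xQ(x)^\alpha .
\]
We set $\I_1(P,Q):=\I(P\|Q)$.
\end{definition}

One has $\Ia(P,Q)\ge0$, with equality only for $P=Q$. A minimizer of $\Ia(\cdot,R)$ on a set, at which the value is finite, is a \emph{forward $\Ia$-projection} of $R$. A minimizer of $\Ia(R,\cdot)$ is a \emph{reverse $\Ia$-projection}.

\begin{definition}[Linear and power-law families]
Functions $f_1,\dots,f_k$ on $\X$ determine the linear family $\LL$ of probability measures $P$ with $\langle P,f_i\rangle=0$ for all $i$. Let $R$ have full support. The associated $\alpha$-power-law family through $R$ consists of the probability measures $Q$ of full support for which $Q^{\alpha-1}$ is a positive multiple of $R^{\alpha-1}+\sum_it_if_i$ for some $t\in\R^k$. For $\alpha=1$ it is the exponential family $Q\propto R\exp(\sum_it_if_i)$.
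\end{definition}

\begin{definition}[Limit cycle]
Let $\LL_{n+m}=\LL_n$, let $P_0$ have full support, and let $P_n$ be the forward $\Ia$-projection of $P_{n-1}$ on $\LL_n$. A \emph{sweep} consists of $m$ consecutive steps. The sequence \emph{has a limit cycle} if $(P_{km+i})_k$ converges for each $i$.
\end{definition}

It will be convenient to describe three-way tables in the language of graphs.

\begin{definition}[Three-way data]
\label{def:data}
Let $\X=\X_0\times\X_1\times\X_2$, with disjoint factors indexed modulo 3. Elements of the factors are \emph{vertices}. A pair in $\X_{i-1}\times\X_i$ is a directed \emph{edge of type $i$}. A point $x\in\X$ is a \emph{triangle}; it has one edge of each type. The marginals of $P$ are the numbers $P(e):=\sum_{x\ni e}P(x)$.

\emph{Data} are targets $b(e)\ge0$ that sum to one over the edges of each type. They are \emph{pairwise consistent} if any two of the three marginals agree on their common factor, that is, if the inflow of $b$ equals its outflow at every vertex.

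For strictly positive data, the \emph{IPFP sequence} starts from the uniform measure $P_0$. Step $n$ \emph{fits} the edges $e$ of type $n$: it multiplies the mass of each triangle on $e$ by the \emph{multiplier} $b(e)/P_{n-1}(e)$.
\end{definition}

\subsection{Summary of the results}
\begin{itemize}
\item In Section \ref{sec:orth}, we show that two linear families always give a limit cycle if and only if $\alpha=2$. For every other $\alpha$, including $\alpha=1$, four letters suffice for a counterexample. We also give an explicit counterexample for (\ref{eq:ipf}) with three partitions of 18 letters.
\item In Section \ref{sec:univ}, we show that the IPFP sequence of Definition \ref{def:data} can follow any continuous self-map of a cube, with arbitrarily small error per iteration of the map. Theorem \ref{thm:main} is the main result.
\item In Section \ref{sec:cons}, we deduce that limit cycles fail on open sets of data, that there may be a continuum of accumulation points, and that the same holds for MART and OSEM. By \cite{GR}, the number of marginals cannot be reduced.
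\end{itemize}

\section{Orbits prescribed by orthogonality}
\label{sec:orth}
We need orthogonality in the following form. Part (a) is due to Csisz\'ar \cite{Csi} for $\alpha=1$, and to Ashok Kumar and Sundaresan \cite{KS1,KS2} for $\alpha\ne1$. We include the short proof.

\begin{lemma}
\label{lem:orth}
Let $R$ and $Q$ have full support, and let $Q$ belong to the linear family $\LL$. Under either of the conditions below,
\begin{equation}
\label{eq:pyth}
 \Ia(P,R)=\Ia(P,Q)+\Ia(Q,R)\qquad\forall P\in\LL,
\end{equation}
and hence $Q$ is the unique forward $\Ia$-projection of $R$ on $\LL$.
\begin{itemize}
\item[(a)] $Q$ lies in the associated $\alpha$-power-law family through $R$.
\item[(b)] $\LL$ is a line segment, and (\ref{eq:pyth}) holds for one $P\in\LL$ other than $Q$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Up to a term not depending on $P$, the difference $\Ia(P,R)-\Ia(P,Q)$ equals
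\[
 \frac{\alpha}{1-\alpha}\log\frac{\langle P,R^{\alpha-1}\rangle}{\langle P,Q^{\alpha-1}\rangle}\quad(\alpha\neq1),\qquad\qquad \langle P,\log (Q/R)\rangle\quad(\alpha=1).
\]
Under (a), this is constant on $\LL$ because $\langle P,f_i\rangle=0$. Under (b), it has the same value at two points of $\LL$. Its level sets are given by linear equations, so it is again constant on $\LL$. At $P=Q$ the difference is $\Ia(Q,R)$.
\end{IEEEproof}

\subsection{Two families, $\alpha\ne2$}
\begin{theorem}
\label{thm:four}
Let $\alpha>0$, $\alpha\ne2$. On an alphabet of four letters there are two linear families and a $P_0$ of full support for which $P_{n+4}=P_n\ne P_{n+2}$ for all $n$. In particular, there is no limit cycle.
\end{theorem}
\begin{IEEEproof}
Let $\X=\mathbb{Z}_4$. For $P$ of full support, put $P_n(x):=P(x-n)$ and $\phi_k:=\Ia(P_k,P_0)$. Suppose that
\begin{equation}
\label{eq:phi}
 P_2\ne P_0,\qquad \phi_3=\phi_2+\phi_1 .
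\end{equation}
Let $\LL_n$ consist of the probability measures on the line through $P_n$ and $P_{n+2}$. Then $\LL_{n+2}=\LL_n$. By shift invariance, (\ref{eq:phi}) says that
\[
 \Ia(P_{n+2},P_{n-1})=\Ia(P_{n+2},P_n)+\Ia(P_n,P_{n-1}).
\]
By Lemma \ref{lem:orth}(b), $P_n$ is the forward projection of $P_{n-1}$ on $\LL_n$. It remains to solve (\ref{eq:phi}).

Fix $t>0$, and take $P$ proportional to $(1+u,\;t(1+v),\;1-u,\;t(1-v))$. For $\alpha\ne1$, we have $\phi_k=\frac{\alpha}{1-\alpha}\log(G_k/G_0)$, where $G_k=\sum_xP(x-k)P(x)^{\alpha-1}$. The normalization of $P$ cancels, so we omit it. Up to $o(u^2+v^2)$,
\[
 G_0-G_2=4(\alpha-1)(u^2+t^\alpha v^2),\qquad G_1-G_3=4(\alpha-1)(t^{\alpha-1}-t)uv .
\]
At $u=v=0$, we have $G_0=G_2=2(1+t^\alpha)$ and $G_1=G_3=2(t^{\alpha-1}+t)$. Therefore
\[
 \phi_1+\phi_2-\phi_3=2\alpha\left[\frac{u^2+t^\alpha v^2}{1+t^\alpha}-\frac{t^{\alpha-1}-t}{t^{\alpha-1}+t}\,uv\right]+o(u^2+v^2).
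\]
For $\alpha=1$, the same formula follows from $\phi_k=\langle P_0-P_k,\log P_0\rangle$. The quadratic form in brackets has discriminant
\[
 \left(\frac{t^{\alpha-1}-t}{t^{\alpha-1}+t}\right)^2-\frac{4t^\alpha}{(1+t^\alpha)^2}.
\]
Since $\alpha\ne2$, this tends to 1 as $t\downarrow0$. Fix $t$ for which the form is indefinite. On a small circle around $(u,v)=(0,0)$, the continuous function $\phi_1+\phi_2-\phi_3$ takes both signs, and so has a zero. That zero satisfies (\ref{eq:phi}).
\end{IEEEproof}

\subsection{Two families, $\alpha=2$}
Here $\I_2$ is symmetric, and a routine descent argument applies. We use the following case of \cite[Th.~2.9]{ABS}. Let $F$ equal a polynomial on a compact semialgebraic set, and $+\infty$ elsewhere. A sequence $(z_k)$ in that set converges if, for some $c,C>0$ and all $k$, we have $F(z_k)-F(z_{k+1})\ge c|z_{k+1}-z_k|^2$ and $F$ has a limiting subgradient at $z_{k+1}$ of norm at most $C|z_{k+1}-z_k|$.

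\begin{proposition}
Every sequence of alternating forward $\I_2$-projections on two linear families has a limit cycle.
\end{proposition}
\begin{IEEEproof}
Let $u_n=P_n/|P_n|$, with $|\cdot|$ the Euclidean norm, and let $c_n=\langle u_n,u_{n-1}\rangle$. Then $\I_2(P_n,P_{n-1})=-2\log c_n$, so $c_n>0$. Let $S_n$ be the set of unit vectors in the cone generated by $\LL_n$. The point $u_n$ maximizes $\langle\cdot,u_{n-1}\rangle$ on $S_n$. Hence $c_nu_n$ is the Euclidean projection of $u_{n-1}$ on that cone, and $\langle w,u_{n-1}-c_nu_n\rangle\le0$ for $w\in S_n$. Taking $w=u_{n-2}$ gives
\[
 c_n-c_{n-1}\ge\tfrac12c_n|u_n-u_{n-2}|^2\ge\tfrac12c_2|u_n-u_{n-2}|^2,\qquad n\ge3 .
\]
Let $F(u,v)=-\langle u,v\rangle$ on $S_2\times S_1$, and let $z_k=(u_{2k},u_{2k+1})$ for $k\ge1$. The display gives the first hypothesis. Since $u_{n-1}$ is normal to $S_n$ at $u_n$, the vector $(u_{2k+1}-u_{2k+3},0)$ is a subgradient at $z_{k+1}$. This gives the second. So $(z_k)$ converges, and with it $(P_{2k})$ and $(P_{2k+1})$.
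\end{IEEEproof}

\subsection{Three partitions, $\alpha=1$}
By Lemma \ref{lem:orth}(a), a positive sequence $(P_n)$ obeys (\ref{eq:ipf}) as soon as $P_n$ has the prescribed block probabilities and $P_n/P_{n-1}$ is constant on blocks. We can therefore again begin with the orbit.

\begin{example}
\label{ex:18}
Write $[j]=2^j-2^{-j}$, and put
\[
 \mu=\frac{[1]}{[9]},\qquad \nu=\frac{\mu[1]}{[7]},\qquad \lambda=\frac{[5]+[11]}{\nu[1]} .
\]
On $\X=\{A,B,C\}\times\mathbb{Z}_6$, let $W$ be the probability measure proportional to
\[
\begin{array}{c|cccccc}
 &0&1&2&3&4&5\\\hline
A&1/2&2^5&2^{11}&2&2^{-5}&2^{-11}\\
B&\mu/2&2^9\mu&2\lambda\mu&2\mu&2^{-9}\mu&\lambda\mu/2\\
C&\nu/2&2^7\lambda\nu&2\lambda\nu&2\nu&2^{-7}\lambda\nu&\lambda\nu/2
\end{array}
\]
The ratio $W(Y,j)/W(Y,j-1)$ is constant on each of the following seven blocks:
\[
\begin{array}{lc|lc}
\text{block}&\text{ratio}&\text{block}&\text{ratio}\\\hline
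\{A1,A2,C5\}&2^6&\{A4,A5,C2\}&2^{-6}\\
\{A0,B1\}&2^{10}&\{A3,B4\}&2^{-10}\\
\{B5,C1\}&2^8\lambda&\{B2,C4\}&2^{-8}\lambda\\
\{B0,B3,C0,C3\}&1/\lambda&&
\end{array}
\]
The shift $j\mapsto j+3$ fixes the last block and exchanges the two blocks in each of the other rows. The exchanged blocks have equal probability, by the choices of $\lambda$, $\mu$, and $\nu$, respectively. So the families
\[
 \LL_n=\{P\colon P(S-n)=W(S)\text{ for each block }S\}
\]
satisfy $\LL_{n+3}=\LL_n$. The sequence $P_n(Y,j)=W(Y,j+n)$ obeys (\ref{eq:ipf}) for these families. Since $P_{n+6}=P_n\ne P_{n+3}$, it has no limit cycle.
\end{example}

\section{Three marginals can imitate any continuous map}
\label{sec:univ}
Example \ref{ex:18} uses special partitions, special targets, and a special starting point, and its orbit is still periodic. The next theorem removes these limitations. In this section, $|\cdot|$ is the maximum norm.

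\begin{theorem}
\label{thm:main}
Let $f\colon\R^d\to[1,2]^d$ be continuous, and let $0<\eta\le1/2$. There exist an alphabet $\X=\X_0\times\X_1\times\X_2$, points $z_1,\dots,z_d\in\X$, numbers $\gamma,\delta>0$, a positive multiple $N$ of 3, and pairwise consistent data $b^\theta$ depending affinely on $\theta\in[1,2]^d$, with the following property.

Let $b'$ be any strictly positive data with $|b'-b^\theta|\le\delta$, let $(P_n)$ be its IPFP sequence, and put
\[
 \xi_k:=\gamma\,\big(P_{(k+1)N-3}(z_i)\big)_{i=1}^d .
\]
Then
\begin{equation}
\label{eq:track}
 |\xi_0-\theta|\le\eta,\qquad |\xi_{k+1}-f(\xi_k)|\le\eta\quad\forall k\ge0 .
\end{equation}
\end{theorem}

By orthogonality, $P_n$ is also the reverse projection of any member of $\LL_n$ on the associated exponential family through $P_{n-1}$. The multipliers are the parameters of this reverse projection, and we shall use them as signals in a circuit. The basic device is a triangle that is reset at one step, has negligible mass in the edge fitted at the second step, and dominates the edge fitted at the third. It passes a multiplier from one edge to the next, with almost no influence in the opposite direction.

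The proof occupies the rest of this section. We choose, in this order, a circuit, a length $L$, a small $\eps>0$, and $\delta$. The positive constants $c,C$ and those in $O(\cdot)$ may depend on the circuit and on $L$, but not on $\eps$, $\theta$, $b'$, or $n$. We write $A\simeq B$ for $A=(1+O(\eps))B$.

\subsection{The circuit}
We allow two kinds of gates on positive numbers:
\begin{itemize}
\item \emph{affine gates} $w_0+\sum_{j=1}^rw_jp_j$, with $w_0\ge0$ and $w_1,\dots,w_r>0$, where $r=0$ is allowed if $w_0>0$;
\item \emph{quotient gates} $q/p$.
\end{itemize}
Products are obtained as $q/(1/p)$. Circuits of these gates approximate uniformly any continuous nonnegative function on a compact subset of $(0,\infty)^d$. To see this, pass from the variables $u_i$ to $t_i=u_i/(1+u_i)$. Extend the function to a continuous nonnegative function on $[0,1]^d$, add a small positive constant, and take a Bernstein polynomial. The result is a positive combination of products of $t_i$ and $1-t_i=1/(1+u_i)$.

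Let $h(\xi)=(1+\xi)/(2+\xi)$, applied coordinatewise. It maps $[1/2,3]^d$ homeomorphically onto $K=[3/5,4/5]^d$. Let $\mathbf 1=(1,\dots,1)$. Choose circuits $F_1,\dots,F_d,G$ such that, with errors at most $\eta/6$,
\[
 F_i=f_i\circ h^{-1}\text{ and }G=0\text{ on }K,\qquad F_i(\mathbf 1)=0,\quad G(\mathbf 1)=1 .
\]
Then $g_\theta:=(F_i+\theta_iG)_{i=1}^d$ satisfies
\begin{equation}
\label{eq:g}
 |g_\theta(\mathbf 1)-\theta|\le\eta/2,\qquad |g_\theta(h(\xi))-f(\xi)|\le\eta/2\quad\forall\xi\in[1/2,3]^d .
\end{equation}
By inserting identity gates, arrange the circuit for $g_\theta$ in layers $0,1,\dots,D$, each gate taking its arguments from the preceding layer. Layer 0 consists of the $d$ inputs and layer $D$ of the $d$ outputs. The $\theta_i$ appear only as weights in layer $D$.

\subsection{The graph}
We build a tripartite graph, which will be the support of $b^\theta$. An edge is \emph{private} if it lies in exactly one triangle of this graph. We use two operations.

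\emph{Strips.} Let $e,e'$ be vertex-disjoint edges, and let $\ell\ge6$ satisfy $\mathrm{type}(e')\equiv\mathrm{type}(e)+\ell\pmod 3$. Write $e=(v_0,v_1)$ and $e'=(v_\ell,v_{\ell+1})$. To attach a strip of length $\ell$ from $e$ to $e'$, add new vertices $v_2,\dots,v_{\ell-1}$ in cyclically consecutive classes, and join $v_i$ and $v_j$ whenever $1\le|i-j|\le2$. Put $e_j=(v_j,v_{j+1})$.

No new edge joins two old vertices, and no new vertex is adjacent to both ends of the strip. So the only new triangles are $\{v_{j-1},v_j,v_{j+1}\}$ for $1\le j\le\ell$. We call this triangle the \emph{link} from $e_{j-1}$ to $e_j$. Its third edge is private. Its edges are fitted in the cyclic order: private edge, $e_{j-1}$, $e_j$. Each link has a \emph{weight}, which is 1 unless stated otherwise.

\emph{Constants.} To attach a constant of weight $w>0$ to an edge $e$, add one new vertex that forms a triangle with $e$. The two new edges are private.

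Start with one edge of type 0, called a \emph{port}, for each input and each gate. The ports, and the edges $c$ and gate triangles introduced next, are pairwise vertex-disjoint.
\begin{itemize}
\item[(i)] For an affine gate, take a new edge $c$ of type 1. Attach a strip of length 7 from the port of each argument $p_j$ to $c$, and give its last link the weight $w_j$. If $w_0>0$, attach a constant of weight $w_0$ to $c$. Attach a strip of length 11 from $c$ to the port of the gate.
\item[(ii)] For a quotient gate $q/p$, take a new \emph{gate triangle}, with edges $c_0,c_1,c_2$ of types $0,1,2$. Attach strips of length 6 from the port of $p$ to $c_0$, of length 7 from the port of $q$ to $c_1$, and of length 10 from $c_2$ to the port of the gate.
\item[(iii)] For each $i$, attach a \emph{feedback strip} of length $L$ from the $i$th output port to the $i$th input port. Here $L\ge12$ is a multiple of 6, to be fixed below. Attach constants of weight 1 to its edges $e_{L-1}$ and $e_L$. Let $z_i$ be its first link.
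\end{itemize}
We call the resulting graph the \emph{core}. Its triangles are exactly the links, the constants, and the gate triangles. The edges $e_j$ of all the strips, including their end edges, are the \emph{signal edges}. All other core edges are private. A signal edge is \emph{plain} if it is not in a gate triangle.

We add some auxiliary triangles, which will make the data pairwise consistent. Take a new vertex $o\in\X_0$. For each core vertex $v$, add a triangle $T_v$ formed by $v$ and two new vertices. One of these two, say $v'$, is outside $\X_0$. Add a triangle $T'_v$ formed by $v'$, $o$, and another new vertex.

The auxiliary graph is a tree of directed triangles, so it is strongly connected. Distinct core vertices are at undirected distance 4 in it, so no further triangles arise. Each auxiliary edge is private.

The vertices constructed so far form $\X_0,\X_1,\X_2$. Let $H$ be the set of all core and auxiliary edges, and let $\Delta\subset\X$ be the set of triangles with all three edges in $H$. By construction,
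\begin{equation}
\label{eq:anchor}
 \text{every edge of $H$ lies in a triangle of $\Delta$ that has a private edge.}
\end{equation}

\subsection{The data}
Multiplying all targets by $Z>0$ multiplies each $P_n$, $n\ge1$, by $Z$. We may therefore work with targets whose total over each type is $Z$, and divide by $Z$ at the end.

Give each signal edge a reference mass $a(e)$ and a target $b(e)$:
\[
 (a(e),b(e))=\begin{cases}(\eps^3,1)&\text{if $e$ is plain},\\ (\eps,\eps)&\text{if $e$ is $c_0$ or $c_1$ of a gate triangle},\\ (\eps^2,\eps^2)&\text{if $e$ is $c_2$ of a gate triangle}.\end{cases}
\]
The private edge of a link of weight $w$ from $e$ to $e'$ gets the target $w\,a(e)a(e')/b(e)$. Both private edges of a constant of weight $w$ on $e$ get the target $w\,a(e)$. For small $\eps$, all core targets lie in $[c\eps^6,1]$.

The auxiliary targets start at zero. For each core edge $(u,v)$, add $b(u,v)$ along a fixed directed auxiliary path from $v$ to $u$. Inflow now equals outflow at every vertex. This remains true when one amount is added to all three edges of a triangle. Add to each $T_v$ the positive amount that brings the inflow at $v$ to a common large value $\Lambda$. Add 1 to each $T'_v$. Finally, add to one fixed $T'_v$ the amount that brings the total of each type to a large value $Z$. Both $\Lambda$ and $Z$ are chosen independently of $\theta$.

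Edges outside $H$ get the target zero. The resulting $b=b^\theta$ is pairwise consistent, is affine in $\theta$, and is positive exactly on $H$.

\subsection{Equations for the multipliers}
Let $b'$ be strictly positive and within $\delta$ of $b^\theta$, and let $(P_n)$ be its IPFP sequence. By (\ref{eq:anchor}) and Lemma \ref{lem:stray} in the Appendix, there is an $M$, depending on $\eps$ but not on $\theta$, such that for all sufficiently small $\delta$ and all $n\ge3$,
\begin{equation}
\label{eq:stray}
 P_n(\X\setminus\Delta)\le M\delta,\qquad P_n(e)\ge1/M\quad\forall e\in H .
\end{equation}
We take $\delta$ so small that, for $e\in H$ and $n\ge3$, we have $b'(e)\simeq b(e)$ and $P_n(e)\simeq\sum_{x\in\Delta,\,x\ni e}P_n(x)$. In particular, if a private edge $e$ is fitted at a step $n\ge3$, its triangle then has mass $\simeq b(e)$.

For a signal edge $e$ of type $n$, define its \emph{signal} at time $n$ by
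\[
 s_e(n):=\frac{a(e)}{P_{n-1}(e)} .
\]
The multiplier of $e$ is then $\simeq s_e(n)\,b(e)/a(e)$. For a given gate triangle, write its mass at time $n$ as $\eps^2y(n)$.

\begin{lemma}
\label{lem:eq}
Let $n\ge5$, and let $e$ be a signal edge of type $n$.
\begin{itemize}
\item[(a)] Let $e$ be plain, with constant of weight $w_0$ (zero if there is none) and with links of weights $w_j$ entering from edges $e'_j$. Then, for some $0\le\kappa_e\le C\eps$,
\begin{equation}
\label{eq:plain}
 1/s_e(n)\simeq w_0+\sum_jw_j\,s_{e'_j}(n-1)+\kappa_e .
\end{equation}
\item[(b)] If $e$ is $c_0$ or $c_1$, and its entering link comes from $e'$, then $1/s_e(n)\simeq s_{e'}(n-1)+\eps y(n-1)$. If $e$ is $c_2$, then $1/s_e(n)\simeq y(n-1)+\eps$. In all three cases, $y(n)\simeq y(n-1)s_e(n)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
We list the masses, at time $n-1$, of the triangles of $\Delta$ on $e$. A link of weight $w$ entering from $e'$ was reset at step $n-2$ and was multiplied along with $e'$ at step $n-1$. Its mass is
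\[
 \simeq\frac{w\,a(e')a(e)}{b(e')}\cdot\frac{s_{e'}(n-1)\,b(e')}{a(e')}=w\,a(e)\,s_{e'}(n-1).
\]
A constant was reset at step $n-1$ and has mass $\simeq w_0a(e)$. A link of weight $w$ leaving $e$ for $e''$ was also reset at step $n-1$, and has mass $\simeq a(e)\cdot w\,a(e'')/b(e)$. The factor $w\,a(e'')/b(e)$ is at most $w\eps$ if $e$ is plain. It equals $\eps$ for the single link leaving $c_2$. No link leaves $c_0$ or $c_1$, and none enters $c_2$. A gate triangle has mass $\eps^2y(n-1)$.

Adding these masses and dividing by $a(e)$ gives the formulas for $1/s_e(n)$. The formula for $y(n)$ holds because $a=b$ on $c_0,c_1,c_2$.
\end{IEEEproof}

Along the interior of a strip, (\ref{eq:plain}) shows that a signal in $[c,C]$ advances one edge per step and is inverted each time, up to a factor $1+O(\eps)$.

For $n$ a multiple of 3, let $u(n)\in\R^d$ be the vector of signals at the input ports. On a feedback strip, the constant on $e_{L-1}$ forces the signal there to be at most $1+O(\eps)$, whatever signal arrives. Applying (\ref{eq:plain}) to $e_L$, we get
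\begin{equation}
\label{eq:clip}
 u(n)\in[1/3,2]^d\qquad\text{for all }n\ge6 .
\end{equation}

\subsection{The uniform start}
We next extract the two facts that we need about the first steps.

\begin{lemma}
\label{lem:start}
If $\eps$, and then $\delta$, are small enough, the following hold.
\begin{itemize}
\item[(a)] For every gate triangle and every $n\ge3$, we have $y(n)\ge\eps^{7n}$.
\item[(b)] $|u(L-3)-\mathbf 1|=O(\eps)$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Write $x^{(i)}$ for the edge of type $i$ of a triangle $x$. Since $P_0$ is uniform, $P_2(x)$ equals $b'(x^{(1)})b'(x^{(2)})$ divided by the inflow of $b'$ at the vertex of $x$ in $\X_1$. The inflow of $b$ is positive at every vertex and equals $\Lambda$ at core vertices. Hence, for a core triangle $x$, as $\delta\to0$,
\begin{equation}
\label{eq:P3}
 P_3(x)\;\longrightarrow\; b(x^{(0)})\,\frac{b(x^{(1)})b(x^{(2)})}{\sum_{\tilde x}b(\tilde x^{(1)})b(\tilde x^{(2)})}
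\end{equation}
uniformly in $\theta$. The sum is over the core triangles $\tilde x$ on the edge $x^{(0)}$.

(a) By (\ref{eq:P3}), $P_3(x)\ge c\eps^{18}\ge\eps^{21}$. After any step, a core triangle has mass at most the target of its edge just fitted, hence at most 2. With (\ref{eq:stray}), this bounds the mass of each core edge by $C$ from time 3 on. So from step 4 on, its multiplier is at least $c\eps^6\ge\eps^7$. Thus $P_n(x)\ge\eps^{7n}$, which implies (a).

(b) The edge $e_6$ of a feedback strip has type 0 and target 1, and lies in exactly two core triangles. In each of them, the other two targets are 1 and $\eps^6$. By (\ref{eq:P3}), the link from $e_6$ to $e_7$ has mass at least $1/3$ at time 3. So $s_{e_7}(4)\le3\eps^3$.

Now apply (\ref{eq:plain}) along the strip. For $7\le j\le L-2$, the signal $s_{e_j}(j-3)$ is at most $C\eps$ when $j$ is odd, and at least $c/\eps$ when $j$ is even. Since $L-2$ is even, two more applications give $s_{e_{L-1}}(L-4)=O(\eps)$ and $s_{e_L}(L-3)\simeq1$.
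\end{IEEEproof}

The quotient gates need some time before they work correctly. The next lemma bounds this time independently of $L$ and $\eps$.

\begin{lemma}
\label{lem:settle}
There is a $T$, depending only on $D$, with the following property. If $\eps$, and then $\delta$, are small enough, then for every multiple $n\ge T$ of 3, the signal at the $i$th output port at time $n+18D$ is $\simeq g_{\theta,i}(u(n))$.
\end{lemma}
\begin{IEEEproof}
We show by induction on $\ell$ that there is a multiple $n_\ell$ of 3, depending only on $\ell$, for which the following holds. For multiples $n\ge n_\ell$ of 3, the signal at each port of layer $\ell$ at time $n+18\ell$ is $\simeq$ the value of the corresponding input or gate on $u(n)$. By (\ref{eq:clip}), all these values lie in an interval $[c,C]$.

Take $n_0=6$. Assume the claim for $\ell$, and put $m=n+18\ell$ with $n\ge n_\ell$.

Consider an affine gate of layer $\ell+1$ whose argument ports carry $p_j$ at time $m$. After six inversions, the edges preceding $c$ carry $\simeq p_j$. So $s_c(m+7)\simeq1/(w_0+\sum_jw_jp_j)$. After eleven more inversions, the port of the gate carries $\simeq w_0+\sum_jw_jp_j$ at time $m+18$.

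Consider next a quotient gate whose argument ports carry $p$ and $q$ at time $m$. The edge preceding $c_0$ carries $\simeq1/p$ at time $m+5$. The edge preceding $c_1$ carries $\simeq q$ at time $m+6$. Put $y=y(m+5)$. Since $c_2$ is fitted at step $m+5$, we have $y\le2$. Lemma \ref{lem:eq}(b) gives, in turn,
\[
 s_{c_0}(m+6)\simeq p,\qquad y(m+6)\simeq yp,\qquad s_{c_1}(m+7)\simeq1/q,\qquad y(m+7)\simeq yp/q,
\]
and then
\begin{equation}
\label{eq:quot}
 s_{c_2}(m+8)\simeq\frac1{yp/q+\eps},\qquad y(m+8)\simeq\frac{yp/q}{yp/q+\eps}.
\end{equation}
Since $p/q\ge c$, it follows for small $\eps$ that
\[
 y(m+8)\ge\min\{1/3,\;\eps^{-1/2}\,y(m+5)\}.
\]
This holds for every multiple $m$ of 3 from $m_0=n_\ell+18\ell$ on. By Lemma \ref{lem:start}(a), $y(m_0+5)\ge\eps^{7(m_0+5)}$. So after $14(m_0+5)$ sweeps, $y(m+5)$ is at least $1/3$, and it stays so. From the next sweep on, (\ref{eq:quot}) gives $y(m+5)\simeq1$, and hence $s_{c_2}(m+8)\simeq q/p$. After ten inversions, the port of the gate carries $\simeq q/p$ at time $m+18$.

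We may thus take $n_{\ell+1}=n_\ell+42(m_0+5)+3$, and $T=n_D$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Fix a multiple $L\ge\max\{12,T+3\}$ of 6, and put $N=L+18D$. Just after the $i$th output port is fitted, the link $z_i$ has mass $\simeq\eps^3$ times the signal at that port. Take $\gamma=Z\eps^{-3}$, where the factor $Z$ accounts for normalization. The coordinates of $\xi_k$ are then $\simeq$ the output signals at time $(k+1)N-3$.

The map $g_\theta$ is bounded and Lipschitz on $[1/3,2]^d$, uniformly in $\theta$. Lemma \ref{lem:start}(b) and Lemma \ref{lem:settle}, with $n=L-3$, give
\[
 \xi_0=g_\theta(\mathbf 1)+O(\eps).
\]
Suppose that $\xi_k\in[1/2,3]^d$. After $L-2$ inversions, the edge $e_{L-2}$ of the $i$th feedback strip carries $\simeq\xi_{k,i}$. The next two edges carry $\simeq1/(1+\xi_{k,i})$ and $\simeq h(\xi_{k,i})$. Thus $u((k+1)N-3+L)=h(\xi_k)+O(\eps)$, and Lemma \ref{lem:settle} gives
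\[
 \xi_{k+1}=g_\theta(h(\xi_k))+O(\eps),
\]
with a constant independent of $k$. Choose $\eps$ so that both error terms are at most $\eta/2$, and then choose $\delta$. By (\ref{eq:g}), each of these two estimates yields the corresponding inequality in (\ref{eq:track}). That inequality places the new point within $1/2$ of $[1,2]^d$, hence in $[1/2,3]^d$. Induction on $k$ completes the proof.
\end{IEEEproof}

\section{Consequences for limit cycles}
\label{sec:cons}
\subsection{Failure of limit cycles}
\begin{corollary}
\label{cor:fail}
The following hold for IPFP sequences as in Definition \ref{def:data}.
\begin{itemize}
\item[(a)] For every $r\ge2$, there are an alphabet and an open set of strictly positive data on which $(P_{3k})_k$ has at least $r$ accumulation points. This set contains pairwise consistent data.
\item[(b)] There are an alphabet, a point $z$, a number $\tau$, a multiple $N$ of 3, and a line segment of strictly positive, pairwise consistent data with the following property. For every binary sequence $(\omega_k)_{k\ge0}$, some data on the segment give
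\[
 P_{(k+1)N-3}(z)>\tau\iff\omega_k=1\qquad\forall k\ge0 .
\]
\item[(c)] For some data on that segment, $(P_n)$ has a continuum of accumulation points. In particular, it approaches no periodic orbit of any period.
\end{itemize}
\end{corollary}
\begin{IEEEproof}
We apply Theorem \ref{thm:main} with $d=1$, and may assume $\delta<1$. Let $\tilde b^\theta$ be the mixture of $b^\theta$ and the marginals of the uniform measure, with weight $\delta/2$ on the latter. These data are strictly positive, pairwise consistent, and affine in $\theta$.

(a) Choose distinct points $t_j\in[1,2]$, $j\in\mathbb{Z}_r$, and choose $\eta$ so that the intervals $[t_j-\eta,t_j+\eta]$ are disjoint. Let $f$ equal $t_{j+1}$ on the $j$th interval, and take $\theta=t_0$. For all strictly positive data within $\delta/2$ of $\tilde b^\theta$, (\ref{eq:track}) puts $\xi_k$ in the interval with index $k$ modulo $r$.

(b) We use the interval-covering argument of Li and Yorke \cite{LY}. Let $J_0=[1.2,1.4]$, $J_1=[1.6,1.8]$, and $\eta=0.1$. Let $f$ equal 1 at the left endpoints of these intervals and 2 at their right endpoints. For the data $\tilde b^\theta$, each $\xi_k$ is a continuous function of $\theta$.

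On $\Theta_0=[1,2]$, the range of $\xi_0$ covers $[1.1,1.9]$. Suppose that the range of $\xi_k$ on a closed interval $\Theta_k$ covers $[1.1,1.9]$. Then $\xi_k$ maps some closed subinterval $\Theta_{k+1}$ onto $J_{\omega_k}$, with endpoints going to endpoints. By (\ref{eq:track}), the range of $\xi_{k+1}$ on $\Theta_{k+1}$ again covers $[1.1,1.9]$. For $\theta\in\bigcap_k\Theta_k$, we have $\xi_k\in J_{\omega_k}$ for every $k$. Take $z=z_1$ and $\tau=1.5/\gamma$.

(c) Let $\omega$ contain every finite binary word infinitely often, and take $\theta$ as in (b). Every multiplier is at least $\beta=\min_e\tilde b^\theta(e)$, so $P_n(e)\ge\beta^3$ for all edges $e$ and all $n\ge3$. The steps (\ref{eq:ipf}) are therefore continuous on the closure of the orbit.

Given any binary sequence $\omega'$, choose $k_j\to\infty$ such that the shifts of $\omega$ by $k_j$ converge to $\omega'$, and such that $P_{(k_j+1)N-3}$ converges to some $Q$. By continuity, after $kN$ steps from $Q$, the mass of $z$ lies in $\gamma^{-1}J_{\omega'_k}$. Thus $Q$ determines $\omega'$, and different sequences $\omega'$ give different accumulation points.
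\end{IEEEproof}

\begin{corollary}
The conclusions of Corollary \ref{cor:fail} hold for MART and for OSEM, applied to a three-dimensional image with three axis-parallel views and started from a constant image. They also hold for IPFP with three one-dimensional marginals, started from a table with structural zeros.
\end{corollary}
\begin{IEEEproof}
Let $A$ be the incidence matrix of edges and triangles, so that $Ap$ lists the line sums of the array $p$ along the three axes. Let $y$ be the data, and group the rows by type. Each point lies on exactly one line of each type. So, in (\ref{eq:tomo}), both a pass of MART through one group and a step of OSEM on that group coincide with (\ref{eq:ipf}).

For the last statement, identify each triangle with the triple of its edges. This embeds $\X$ in the product of the three edge sets, and turns the constraints into one-dimensional marginals.
\end{IEEEproof}

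\subsection{Nearly consistent data}
A standard perturbation argument shows that limit cycles do exist for small noise, which helps to explain why they are commonly observed.

\begin{proposition}
\label{prop:near}
Let $b^*$ be the marginals of a measure of full support on $\X_0\times\X_1\times\X_2$. For all data $b$ close enough to $b^*$, the IPFP sequence has a limit cycle.
\end{proposition}
\begin{IEEEproof}
Let $V$ be the span of the indicator functions of the sets $\{x\colon x\ni e\}$. For the data $b^*$, the sequence converges to a measure $Q$ of full support \cite{Csi}, and $\log Q\in V$. In the coordinate $v=\log(P/Q)\in V$, a step with data $b$ is
\[
 v\mapsto v-\log E_Q[\exp v\mid e]+\log\big(b(e)/b^*(e)\big),
\]
where $e$ is the edge of the type being fitted. Its derivative at $v=0$ is the orthogonal projection $v\mapsto v-E_Q[v\mid e]$ in $L^2(Q)$. The three projections have no common nonzero fixed vector in $V$, so their product has norm less than 1 on $V$.

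Hence, for $b$ near $b^*$, a sweep is a contraction of a fixed small ball around 0 into itself. The orbit for $b^*$ enters the interior of this ball. By continuity, so does the orbit for nearby $b$. Thus $(P_{3k})$ converges to a measure of full support, and the other two subsequences converge as well.
\end{IEEEproof}

\section{Epilogue}
\label{sec:epi}
The limit cycle property for inconsistent constraints has sharp boundaries. For marginal constraints, it holds with two and fails with three. For two general linear families and relative $\alpha$-entropy, it holds exactly when $\alpha=2$. In the three-marginal case, it is not restored by strict positivity, pairwise consistency, a uniform start, generic data, or by allowing longer cycles. Methods that post-process the limit cycle therefore need a hypothesis on the system or on the noise, such as that of Proposition \ref{prop:near}.

The tables in Theorem \ref{thm:main} are large, and their targets span many orders of magnitude. We make no claim about how often such behavior occurs with measured data. We also do not know the smallest three-way table for which a limit cycle can fail, or which of the system matrices used in practical tomography admit a failure.

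\appendices
\section{Mass outside the support graph}
The following estimate, used in (\ref{eq:stray}), shows that filling in the zero targets has a uniformly small effect on the mass outside $\Delta$. The data here are normalized to total one.

\begin{lemma}
\label{lem:stray}
Let $b$ be data whose support $H$ satisfies (\ref{eq:anchor}). Let $\beta>0$ satisfy $\beta\le1/|\X|$ and $2\beta\le b(e)$ for all $e\in H$, and put $\rho=\beta^5/2$. Let $b'$ be strictly positive data with
\[
 \max_e|b'(e)-b(e)|\le\delta\le\frac{\beta\rho^2}{2|\X|}.
\]
Then the IPFP sequence of $b'$ satisfies, for all $n\ge3$,
\[
 P_n(e)\ge\rho\quad\forall e\in H,\qquad P_n(x)\le\delta/\rho^2\quad\forall x\notin\Delta .
\]
\end{lemma}
\begin{IEEEproof}
The multiplier of an edge $e\in H$ is always at least $b'(e)\ge\beta$. We show by induction that each triangle of $\Delta$ with a private edge has mass at least $\rho$ at every time $n$. For $n\le4$, its mass is at least $\beta^{n+1}\ge\rho$.

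Let $n\ge3$, and suppose that the claim holds at all times before $n$. By (\ref{eq:anchor}), the multipliers of edges of $H$ at steps up to $n$ are at most $1/\rho$. Let $x\notin\Delta$ and $3\le k\le n$. At least one of the steps $k-2,k-1,k$ fits an edge of $x$ outside $H$. After the last such step, $x$ has mass at most $\delta$. Therefore
\begin{equation}
\label{eq:small}
 P_k(x)\le\delta/\rho^2 .
\end{equation}
Now let $n\ge5$, and let $\tilde x\in\Delta$ have a private edge. This edge was fitted at a step $k\in\{n-2,n-1,n\}$, and all other triangles on it lie outside $\Delta$. By (\ref{eq:small}),
\[
 P_k(\tilde x)\ge\beta-|\X|\delta/\rho^2\ge\beta/2 .
\]
Hence $P_n(\tilde x)\ge\beta^3/2\ge\rho$, which completes the induction. The two assertions follow from (\ref{eq:anchor}) and (\ref{eq:small}).
\end{IEEEproof}

For the family $b^\theta$ of Section \ref{sec:univ}, one value of $\beta$ serves all $\theta\in[1,2]^d$, by compactness.

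\end{document}
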